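# The Asakura–Oosawa model in the protein limit: exact bounds on phase behaviour and the many-body series to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact results for the Asakura–Oosawa model at large polymer-to-colloid size ratio $q$. At all fugacities, its pressure lies between those of two Widom–Rowlinson mixtures in which the colloid fugacity is replaced by the hard-sphere pressure. This fixes the limiting thermodynamics uniformly, up to close packing. For large $q$ there is no demixing at polymer reservoir packing fractions up to $2.8$, so the critical value $e$ predicted by virial and free-volume theory is not the true limit. We also analyse every truncation of the many-body depletion interaction. Odd orders become accurate once they exceed the mean number of colloids in a depletion sphere. Even orders fail until they reach the close-packed number, about $0.74\,q^3$.

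## 1. Introduction

The Asakura–Oosawa (AO) model [1,2] consists of hard-sphere colloids of radius $R_c$ and ideal polymers of radius $R_p=qR_c$. Colloid centres stay a distance $\sigma=2R_c$ apart, and a distance $R=R_c+R_p$ from polymer centres. Integrating out the polymers produces the depletion pair potential and a series of many-body terms.

Moncho-Jordá, Louis, Bolhuis and Roth [3] studied the protein limit $q\gg1$ by simulation and approximate theory. They found that the pair potential gives qualitatively wrong phase behaviour, and that the neglected terms are repulsive overall. Virial and free-volume theory [4] gave them the critical packing fractions

$$
(1+q)^3\eta_c\to1,\qquad \eta_p\to1,\qquad \eta_p^r\to e, \tag{1}
$$

where $r$ labels the polymer reservoir. They also proposed an asymptotic formula for the triple point, expected the many-body series to oscillate, and noted that the Widom–Rowlinson (WR) mixture [5] arises when the colloids shrink to points.

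Later work assessed many-body effects by simulation and virial coefficients, mostly for $q\le1$ [6–8]. Rigorous results include criteria for the absence of many-body terms [9] and cluster expansions for dilute colloids [10]. The WR mixture is known to demix [11,12]. Its simulated critical density [13] would put about $1.57$ in place of the first two limits in (1).

For repulsive gases, the closest uniqueness result is the recursion of Michelen and Perkins [14]; spectral-gap methods have since extended the one-component range [15]. Applied to the mixture, the criterion of [14] restricts the product of the two fugacities. It therefore cannot exclude demixing at larger colloid fugacity.

Here we prove three results.

1. Two WR pressures bound the AO pressure at every fugacity, whatever the phase of the hard spheres (Theorem 1).
2. The one-phase region extends beyond the point (1), for colloid fugacities a factor of order $q^3$ larger than that product criterion allows (Theorem 2).
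3. The failure of the pair potential persists at every even order up to about $0.74\,q^3$, while odd orders succeed much earlier. Both thresholds are sharp to leading order (Theorem 3).

Section 2 treats the phase behaviour and Section 3 the pair structure. Section 4 collects the conclusions and the questions left open.

## 2. Phase behaviour

Set $k_BT=1$. Let $z_c,z_p>0$ be the fugacities and $\rho_c,\rho_p$ the number densities. Write

$$
v=\tfrac43\pi R^3,\qquad v_c=\tfrac43\pi R_c^3,\qquad Q=v/v_c=(1+q)^3,
$$

$$
a=z_cv,\qquad b=z_pv=(1+1/q)^3\eta_p^r,\qquad \kappa=8z_cv_c .
$$

The packing fractions are $\eta_c=\rho_cv_c$ and $\eta_p=\rho_pv_cq^3$. The pressure of the mixture is $p$, and that of pure hard spheres is $P=P(z_c)$.

A *state* means a translation-invariant Gibbs measure. We use the standard fact that the densities of any state form a subgradient of the pressure, which is convex in $(\ln z_c,\ln z_p)$.

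### 2.1 Two-component bounds and the triple point

In the WR mixture both species are ideal, and unlike particles stay a distance $r$ apart. Denote its pressure by $p_W(z_1,z_2;r)$.

**Theorem 1.** *For every $q>1$ and all fugacities,*

$$
p_W(P,z_p;R_p+R_c)\;\le\;p\;\le\;p_W(P,z_p;R_p-R_c). \tag{2}
$$

*With $P_*=\max(P,z_p)$ and $u=(R_p-R_c)^3/(6\sqrt3)$,*

$$
0\le p-P_*\le u^{-1}e^{-uP_*}. \tag{3}
$$

*For $q\ge2$, the two bounds in (2) differ by at most $C\ln q/(qv)$, where $C$ is an absolute constant.*

The key step is to control hard spheres in a region of arbitrary shape. Let $Z_{HS}(D)$ be the grand partition function with centres in $D$. Let $D^\sigma$ be the set of points at distance less than $\sigma$ from $D$.

**Lemma 1.** *For every bounded measurable $D$ and every $z_c$,*

$$
e^{P|D|}\le Z_{HS}(D)\le e^{P|D^\sigma|}.
$$

*Proof.* The lower bound is in the spirit of entropy bounds for lattice gases [16]. We use Finner's inequality [17]: if each of a family of independent variables enters at most $m$ of the functions $f_j\ge0$, then $\langle\prod f_j\rangle\le\prod\langle f_j^m\rangle^{1/m}$.

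Write $Z_{HS}(D)=e^{z_c|D|}\pi(D)$, where $\pi(D)$ is the probability that a Poisson process of intensity $z_c$ has no overlapping pair in $D$. First suppose that $D$ is a union of $m$ cells of a cubic grid. A large cube $\Lambda$ contains $J\sim m|\Lambda|/|D|$ grid translates of $D$, and each cell lies in at most $m$ of them.

If there is no overlap in $\Lambda$, there is none in any translate. Hence $\pi(\Lambda)\le\pi(D)^{J/m}$. Taking logarithms and letting $\Lambda$ grow gives $P|D|\le\ln Z_{HS}(D)$. General $D$ follows by approximation, since changing $D$ on a set of volume $\epsilon$ changes $\ln Z_{HS}$ by at most $z_c\epsilon$.

For the upper bound, place $J\sim|\Lambda|/L^3$ disjoint translates of $D^\sigma$ in $\Lambda$, on a lattice of large fixed spacing $L$. Spheres in the corresponding copies of $D$ overlap neither those in other copies nor those outside the translates of $D^\sigma$. Applying the lower bound to this outside region gives

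$$
Z_{HS}(\Lambda)\ge Z_{HS}(D)^J\,e^{P(|\Lambda|-J|D^\sigma|)}.
$$

Since $\ln Z_{HS}(\Lambda)=P|\Lambda|+o(|\Lambda|)$, the claim follows. ∎

*Proof of Theorem 1.* Fix the polymer centres $Y$ in a cube $\Lambda$. The colloids are then hard spheres in $D=\Lambda\setminus\bigcup_{y\in Y}B(y,R)$, where $B(y,R)$ is the open ball. Moreover,

$$
D^\sigma\subset\Lambda^\sigma\setminus\bigcup_{y\in Y}B(y,R-\sigma).
$$

The two exponentials in Lemma 1 are partition functions of an ideal gas of fugacity $P$. Integrating over $Y$ therefore gives (2), since $\Lambda^\sigma\setminus\Lambda$ contributes only a surface term.

Removing one species shows that $p_W\ge P_*$. For an upper bound, raise both fugacities to $P_*$ and put $r=R_p-R_c$. Divide space into columns of cells, with square cross-section of side $r/\sqrt3$ and length $r/\sqrt{12}$. Each cell has volume $u$. Two consecutive cells have joint diameter $r$, so they cannot contain unlike particles.

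Drop all other constraints. With $\lambda=e^{uP_*}-1$, the transfer matrix of a column, in the basis (empty, occupied), is

$$
\begin{pmatrix}1&2\lambda\\1&\lambda\end{pmatrix}.
$$

Applying it to the positive vector $(2,1)^T$ shows that its spectral radius is at most $\lambda+2$. Thus $p_W\le u^{-1}\ln(e^{uP_*}+1)$, which proves (3).

Finally, put $s=[(q-1)/(q+1)]^3$. Rescaling lengths gives

$$
p_W(P,z_p;r)=s^{-1}p_W(sP,sz_p;R)\le s^{-1}p_W(P,z_p;R).
$$

The gap in (2) is therefore at most $2P_*(s^{-1}-1)$. It is also at most $u^{-1}e^{-uP_*}$. Use the first bound when $uP_*\le\ln q$ and the second otherwise. Since $s^{-1}-1=O(1/q)$ and $v/u=O(1)$, the last claim follows. ∎

These bounds locate the change from a polymer-rich to a polymer-poor phase with exponential precision.

**Corollary 1.** *Let $q>1$ and $uz_p\ge4$, and put $\vartheta=e^{-uz_p/4}$. In every state,*

$$
\rho_p\le\vartheta z_p\quad\text{if }P\ge e^{\vartheta}z_p,\qquad
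\rho_p\ge(1-\vartheta)z_p\quad\text{if }P\le e^{-\vartheta}z_p .
$$

*Proof.* In the first case, convexity and (3) give

$$
\rho_p\le\frac{p(e^\vartheta z_p)-p(z_p)}{\vartheta}\le\frac{\vartheta^3}{u}\le\vartheta z_p .
$$

In the second, $e^{-\vartheta}\ge\frac12$, so

$$
\rho_p\ge\frac{p(z_p)-p(e^{-\vartheta}z_p)}{\vartheta}
\ge\frac{z_p(1-e^{-\vartheta})-\vartheta^2/u}{\vartheta}\ge(1-\vartheta)z_p .\qquad∎
$$

**Corollary 2 (triple point).** *Fix $R_c$ and let $q\to\infty$, with $z_c,z_p$ tending to positive finite limits. Suppose that three states coexist. In one, $\rho_p$ stays away from zero. In the other two, $\rho_p\to0$ and the colloid densities have different limits. Then pure hard spheres have a first-order transition at the limiting $z_c$. If $P_{\rm coex}$ is its pressure,*

$$
\eta_p^r/q^3\to\tfrac{\pi}{6}\sigma^3P_{\rm coex}. \tag{4}
$$

*Proof.* By (3), $p\to\max(P,z_p)$ locally uniformly. Limiting densities are therefore subgradients of this maximum. The different limits of $\rho_p$ force $P=z_p$, which is (4).

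At such a point, the subgradients with zero polymer component are exactly those of $P$. There are two of them, so $P$ is not differentiable. ∎

Equation (4) is the relation that Ref. [3] expected to become exact.

### 2.2 The critical point

**Theorem 2.** *Suppose that $\kappa<e$ and*

$$
b\left[0.97+\frac{2\kappa}{(1+q)\bigl(1-\sqrt{\kappa/e}\bigr)}\right]<e. \tag{5}
$$

*Then the Gibbs measure is unique, and the colloid pair correlation $g_{cc}(r)-1$ decays exponentially.*

We use the recursion of Ref. [14], including its square-root variable for hard spheres. Uniqueness criteria that constrain only one of two species have a lattice precedent in Ref. [18]. The new ingredient is an order of elimination that gives a geometric gain however the colloids are distributed.

In this subsection $R=1$, so $\sigma=2/(1+q)$. Two unit balls at distance $s\le2$ overlap in a volume $v\,\omega(s)$, where

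$$
\omega(s)=1-\tfrac34s+\tfrac1{16}s^3 .
$$

Put $\Delta=0.97$ and

$$
h(r)=\frac1{\Delta+\omega(1+r)},\qquad 0\le r\le1.
$$

This function is increasing, and $1/(\Delta+\frac5{16})\le h\le1/\Delta$.

**Lemma 2.** *If $|x-x_0|\le1+r$, then*

$$
\frac1v\int_{B(x,1)\setminus\{r<|y-x_0|<1\}}h(|y-x|)\,dy\le\Delta\,h(r). \tag{6}
$$

*Proof.* Since $\omega(1+r)=(1-r)^2(5+r)/16$,

$$
\int_0^13r^2\omega(1+r)\,dr=\frac{11}{320},\qquad
\int_0^13r^2\omega(1+r)^2\,dr=\frac{347}{107520}.
$$

Using $h\le\Delta^{-1}-\omega\Delta^{-2}+\omega^2\Delta^{-3}$, the normalised integral of $h$ over the whole ball is at most

$$
1.03093-0.03653+0.00354<1.
$$

Write $s=|x-x_0|$, $t=|y-x|$ and $t_0=|y-x_0|$. Consider the set

$$
K=\{y:\ t<1,\ t_0<1,\ t+t_0>1+r\}.
$$

On $K$, both $t$ and $t_0$ exceed $r$. Thus $K$ lies in the removed shell, and $h(t)\ge h(r)$ there.

In bipolar coordinates $\xi=t+t_0$ and $\zeta=|t-t_0|$,

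$$
|K|=\frac{\pi}{2s}\int_0^s f(\zeta)\,d\zeta,\qquad
f(\zeta)=\mathbf 1_{\{\zeta<1-r\}}\int_{1+r}^{2-\zeta}(\xi^2-\zeta^2)\,d\xi .
$$

The case $s=0$ follows by continuity. Since $f$ is nonincreasing, $|K|$ is nonincreasing in $s$. At $s=1+r$, the set $K$ is the whole overlap of the two unit balls, up to a null set. Hence $|K|\ge v\,\omega(1+r)$.

The left side of (6) is therefore at most $1-\omega(1+r)h(r)=\Delta h(r)$. ∎

*Proof of Theorem 2.*

**The recursion.** A *site* is a position together with a species. A *domain* $D$ is a bounded measurable set of allowed sites, with partition function $Z(D)$. Let $\mathcal N(w)$ be the set of sites excluded by a particle at $w$. The density at $w\in D$ is

$$
\rho_D(w)=z_w\,Z(D\setminus\mathcal N(w))/Z(D).
$$

Order a set $K\subset D$ by a function $\tau$ whose level sets are null. Let $D_w$ be $D$ with the sites of $K$ preceding $w$ removed. Then

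$$
\frac{Z(D\setminus K)}{Z(D)}=\exp\Big(-\int_K\rho_{D_w}(w)\,dw\Big). \tag{7}
$$

Indeed, let $F(s)=Z(D\setminus\{w\in K:\tau(w)<s\})$. Classifying configurations by their first particle in $K$ gives

$$
F(s)=Z(D\setminus K)+\int_{K\cap\{\tau\ge s\}}\rho_{D_w}(w)F(\tau(w))\,dw .
$$

The function $F$ is continuous, and integrating $d\ln F$ gives (7).

Apply (7) with $K=\mathcal N(w)\cap D$, and call the sites of $K$ the *children* of $w$. For a colloid at $x$, take the polymer children first, **from the outside inwards**, and the colloid children afterwards. This gives

$$
\rho_D(x)=z_ce^{-T-U},\qquad 0\le T\le b,\quad 0\le U\le\kappa,
$$

where $T$ and $U$ are the integrals over polymer and colloid children. For a polymer at $y$, any order gives $\rho_D(y)=z_pe^{-S}$, where $S$ is an integral over colloid children.

**Two measures of error.** Call a colloid site $x$

- *$r$-screened* if there is an $x_0$ with $|x-x_0|\le1+r$ such that the domain has no polymer sites in $r<|y-x_0|<1$;
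- *shadowed* if there is an $x_0$ with $|x-x_0|<\sigma$ such that the domain has no polymer sites in $B(x_0,1)$.

Every colloid site is $1$-screened. With our ordering, the colloid children of a colloid are shadowed. If $y$ is a polymer child of $x$, then all children of $y$ are $|y-x|$-screened.

Consider pairs of domains $D,D'$ that contain $x$ and agree within distance $2k$ of it. Define

$$
E_k=\sup\frac{|\ln\rho_D(x)-\ln\rho_{D'}(x)|}{h(r)},\qquad
G_k=\sup\Big|\sqrt{\rho_D(x)/z_c}-\sqrt{\rho_{D'}(x)/z_c}\Big| .
$$

The first supremum runs over all $r$ and all pairs in which $x$ is $r$-screened. The second runs over pairs in which $x$ is shadowed. Both are finite.

**Contraction.** Let $k\ge1$, and use primes for quantities in $D'$. The children and grandchildren of $x$ are the same in both domains. The associated domains agree within distance $2(k-1)$ of each of these sites.

For a polymer child $y$ at distance $r$, either $S=S'=0$ or

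$$
|\ln S-\ln S'|\le h(r)E_{k-1}.
$$

This holds because a bound on the ratio of two positive integrands also bounds the ratio of their integrals. Since $Se^{-S}\le1/e$,

$$
|e^{-S}-e^{-S'}|\le e^{-1}h(r)E_{k-1}.
$$

Integrating over the allowed polymer sites,

$$
|T-T'|\le\frac be\,E_{k-1}\,\frac1v\int_{\text{allowed }y\in B(x,1)}h(|y-x|)\,dy . \tag{8}
$$

If $x$ is $r$-screened, Lemma 2 bounds the normalised integral by $\Delta h(r)$. If $x$ is shadowed, it is at most

$$
\frac{1-\omega(\sigma)}{\Delta}\le\frac{3}{2\Delta(1+q)} .
$$

Next, $\sqrt U$ is the $L^2$ norm of $\sqrt{\rho/z_c}\le1$ with respect to a measure of total mass at most $\kappa$. The colloid children are shadowed, so

$$
|\sqrt U-\sqrt{U'}|\le\sqrt\kappa\,G_{k-1},\qquad |U-U'|\le2\kappa\,G_{k-1}.
$$

The function $e^{-t^2/2}$ has Lipschitz constant $e^{-1/2}$. Therefore

$$
|e^{-(T+U)/2}-e^{-(T'+U')/2}|\le\tfrac12|T-T'|+e^{-1/2}|\sqrt U-\sqrt{U'}| .
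$$

Combining these estimates gives, componentwise,

$$
\begin{pmatrix}E_k\\G_k\end{pmatrix}\le
\begin{pmatrix}\dfrac{b\Delta}{e}&2\kappa\left(\Delta+\frac5{16}\right)\\[2mm]
\dfrac{3b}{4e\Delta(1+q)}&\sqrt{\kappa/e}\end{pmatrix}
\begin{pmatrix}E_{k-1}\\G_{k-1}\end{pmatrix}.
$$

The product of the off-diagonal entries is less than $2\kappa b/[e(1+q)]$. By (5), this is less than $(1-b\Delta/e)(1-\sqrt{\kappa/e})$, and both diagonal entries are below one. The spectral radius is thus less than one, and $E_k$ decays exponentially.

**Uniqueness and decay.** Colloid densities therefore depend exponentially weakly on distant changes of the domain. One more step of the recursion gives the same for polymer densities.

By (7), the probability that a fixed bounded set of sites is empty becomes independent of a receding boundary condition. These void probabilities determine the measure, which is therefore unique. Finally, the two-point density is $\rho_D(x)\rho_{D\setminus\mathcal N(x)}(x')$, so $g_{cc}-1$ decays exponentially. ∎

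Theorem 1 covers the remaining colloid fugacities.

**Corollary 3.** *There are constants $q_0,C,c>0$ such that the following holds for $q\ge q_0$ and $\eta_p^r\le2.8$. If $\kappa\le1$, the Gibbs measure is unique. If $\kappa\ge1$, every state has $\eta_p\le Ce^{-cq^3}$.*

*Proof.* The first claim follows from (5), because $2.8\times0.97<e$.

For pure hard spheres, the insertion probability is at least $1-\kappa$. Integrating the resulting bound on the density up to $\kappa=1$ gives $P\ge1/(16v_c)$ for all $\kappa\ge1$. For large $q$ this exceeds $ez_p$. Convexity and (3) then give

$$
\rho_p\le p(ez_p)-p(z_p)\le u^{-1}e^{-uP}.
$$

Since $u/v_c$ is of order $q^3$, the second claim follows. ∎

Thus any coexistence at $\eta_p^r\le2.8$ involves only phases that are essentially free of polymer, as in hard-sphere freezing. The demixing critical point cannot tend to $\eta_p^r=e$.

### 2.3 One-component theory with $n$-body potentials

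Place the colloids in a cube $\Lambda$ and the polymers in $\Lambda^R$. Let $N(y)$ be the number of colloid centres in $B(y,R)$. Integrating out the polymers gives the effective energy

$$
W=z_p\int\mathbf 1_{\{N(y)\ge1\}}\,dy .
$$

Keeping terms that involve at most $n$ colloids gives

$$
W_n=z_p\int\sum_{k=1}^n(-1)^{k+1}\binom{N(y)}k\,dy .
$$

In particular, $W_2$ is the one-body term plus the AO pair potential. Let $\Xi$ and $\Xi_n$ be the hard-sphere partition functions with energies $W$ and $W_n$. Then $p=z_p+\lim|\Lambda|^{-1}\ln\Xi$, and we define $p_n$ from $\Xi_n$ in the same way.

Write $\phi=\pi/\sqrt{18}$ for the maximal packing fraction of spheres [19], and $\ln_+=\max(\ln,0)$.

**Theorem 3.**

**(i) Sign and termination.** *For odd $n$, $p_n\le p$. For even $n$, $p_n\ge p$. Equality holds when $n\ge\phi(q+3)^3$.*

**(ii) Odd orders.** *For odd $n$ and every $q$,*

$$
v(p-p_n)\le\frac{b\,a^{n+1}}{(n+1)!}. \tag{9}
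$$

*Every state of the truncated model satisfies $Q\eta_c\le n+z_c/z_p$.*

**(iii) Threshold for odd orders.** *Fix $R_c,z_c,z_p$ with $P>z_p$. Suppose that $P$ is differentiable at $z_c$, with hard-sphere packing fraction $\eta$. Let $q\to\infty$ with $n$ odd and $n/Q\to\theta$. If $\theta>\eta$, then $p-p_n\to0$. If $\theta<\eta$, then $\liminf(p-p_n)>0$.*

**(iv) Threshold for even orders.** *Put $m=\lfloor\phi Q\rfloor-2$. For every even $n$ with $2\le n\le m-2$,*

$$
vp_n\ge b\binom m2-\phi Q\ln_+\frac{27Q^4}{a}. \tag{10}
$$

*Hence $p_n/p\to\infty$ as $q\to\infty$, uniformly over these $n$. This holds both at fixed $a,b$ and at fixed $R_c,z_c,z_p$.*

**(v) Collapse at even order.** *Fix an even $n\ge2$ and $a,t>0$, and set*

$$
b=t\,\frac{n!\,\ln Q}{(\phi Q)^{n-1}}. \tag{11}
$$

*As $q\to\infty$, the states of the truncated model have $\eta_c\to0$ if $t<1$, and $\eta_c\to\phi$ if $t>1$.*

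*Proof.* Put $c_n(0)=0$ and $c_n(N)=\binom{N-1}n$ for integers $N\ge1$, and interpolate linearly. The function $c_n$ is convex and nondecreasing, and it vanishes on $[0,n]$. The binomial identity behind the Bonferroni inequalities gives

$$
W-W_n=(-1)^nz_p\int c_n(N(y))\,dy . \tag{12}
$$

**(i)** The signs follow from (12). For termination, it suffices to prove

$$
N(y)\le M:=\phi(q+3)^3 .
$$

Place copies of the colloids in $B(y,R)$ on a sparse cubic lattice. Superpose a uniformly shifted close packing, and delete its centres within distance $R+\sigma$ of a lattice point. The result is a packing. Each copy adds $N(y)$ spheres and deletes $M$ on average. If $N(y)>M$, some shift would give a packing fraction above $\phi$, which is impossible.

**(ii)** Adding a colloid cannot decrease $W$. The $k$-point densities of the full model are therefore at most $z_c^k$. Since $c_n(N)\le\binom N{n+1}$ for integer $N$,

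$$
\langle c_n(N(y))\rangle\le\frac{a^{n+1}}{(n+1)!}.
$$

Jensen's inequality $\ln(\Xi_n/\Xi)\ge-\langle W_n-W\rangle$ now gives (9).

For the density bound, apply Jensen's inequality in the truncated model, whose averages we write as $\langle\cdot\rangle_n$. Let $N_c$ be the total number of colloids. Using $c_n(N)\ge N-n$ and $\Xi_n\ge1$,

$$
z_c|\Lambda|\ge\ln\frac{\Xi}{\Xi_n}\ge\langle W_n-W\rangle_n\ge z_p\big(v\langle N_c\rangle_n-n|\Lambda^R|\big).
$$

Hence $v\,\partial p_n/\partial\ln z_c\le n+z_c/z_p$ wherever the derivative exists. The right side is continuous in $z_c$, so by convexity it bounds all subgradients.

**(iii)** By (3), $p\to P$.

Suppose that $\theta>\theta'>\eta$. In a large cube of side $\ell$, the mean hard-sphere packing fraction is close to $\eta$. By Markov's inequality, configurations with at most $\theta'\ell^3/v_c$ spheres carry a fraction of $Z_{HS}$ that stays away from zero as $\ell$ grows.

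Fill space with such cubes, separated by gaps of width $\sigma$. For fixed $\ell$ and large $q$,

$$
N(y)\le\theta'Q\,[1+O(\ell/R)]\le n
$$

everywhere. On these configurations $W_n=W\le z_p|\Lambda^R|$. Lemma 1 then gives

$$
\liminf_{q\to\infty}p_n\ge\frac{P\ell^3-O(1)}{(\ell+\sigma)^3}.
$$

Letting $\ell\to\infty$ proves the first claim.

Now suppose that $\theta<\eta$. Choose $z'<z_c$ so close to $z_c$ that $P(z')>z_p$ and

$$
P(z_c)-P(z')>(\theta/v_c)\ln(z_c/z').
$$

Integrating the density bound in (ii), and using $p_n(z')\le p(z')\to P(z')$, gives

$$
\limsup p_n(z_c)\le P(z')+(\theta/v_c)\ln(z_c/z')<P(z_c).
$$

**(iv)** Take a face-centred cubic lattice with nearest-neighbour distance $\sigma(1+\epsilon)$. Put one colloid within distance $\epsilon R_c$ of each lattice point. No two colloids overlap, and each has an available volume $\epsilon^3v_c$.

As $\Lambda$ grows, the spatial average of $N(y)$ tends to $N_\epsilon=\phi Q/(1+\epsilon)^3$. By (12), the convexity of $c_n$ and the bound $W\le z_p|\Lambda^R|$,

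$$
vp_n\ge b\,c_n(N_\epsilon)+N_\epsilon\ln(a\epsilon^3/Q). \tag{13}
$$

Choose $\epsilon=1/(3Q)$. Then $N_\epsilon>\phi Q-1\ge m+1$, so

$$
c_n(N_\epsilon)\ge\binom mn\ge\binom m2 .
$$

This proves (10). The divergence of $p_n/p$ follows from $vp\le a+b$.

**(v)** Replace $a$ by $aQ^s$, with $s$ a fixed real number. We claim that

$$
\frac{v_cp_n}{\ln Q}\to\phi\max(s+t-1,\,0). \tag{14}
$$

The lower bound follows from $p_n\ge0$ and from (13) with $\epsilon=1/\ln Q$.

For the upper bound, $c_n(N)\le NM^{n-1}/n!$ for all attainable $N$. Hence

$$
-W_n\le\frac{bM^{n-1}}{n!}N_c=(t+o(1))\,N_c\ln Q ,
$$

and so $p_n\le z_p+P(z_cQ^{t+o(1)})$. Since $P(z)\le z$ and the packing fraction is at most $\phi$, we have $v_cP(z)\le1+\phi\ln_+(zv_c)$. This proves (14).

The left side of (14) is convex in $s$, and the packing fraction of any state is a subgradient of it. For $t\ne1$ the limit is differentiable at $s=0$. Its derivative there is $0$ if $t<1$ and $\phi$ if $t>1$. ∎

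The contrast is already large at sizes simulated in Ref. [3]. Take $q=8$ and $a=b=4$, so that $vp\le8$. By (9), order $15$ gives $vp$ to within $10^{-3}$. By (10), every even order from $2$ to $534$ gives $vp_n>5\times10^5$.

## 3. Pair structure

At vanishing colloid density, the contact value of $g_{cc}$ approaches $\exp(\eta_p^r)$ as $q\to\infty$. Ref. [3] observed that many-body effects lower this peak. The following bound shows that the actual polymer density controls it, in place of the reservoir density.

**Proposition 4.** *In any state, put $\alpha=\rho_cv$, $\beta=\rho_pv$ and $\chi=1-8\eta_c$. If $\chi>0$, then*

$$
g_{cc}(r)\le\frac{z_c}{\rho_c}\le\chi^{-1}e^{\beta/\chi}. \tag{15}
$$

*In every state,*

$$
b\le\beta\exp(\alpha e^{\kappa}). \tag{16}
$$

*Proof.* By Widom's insertion formula, $\rho_c/z_c$ is the probability that a colloid can be inserted at the origin. Inserting two colloids is no more likely than inserting one. The two-point density is thus at most $z_c\rho_c$, which gives the first inequality in (15).

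Let $H$ be the event that no colloid lies within distance $\sigma$ of the origin. It has probability at least $\chi$. Given the colloids, the number of polymers in $B(0,R)$ is Poisson, with a mean $F$ that satisfies $\langle F\rangle=\beta$. Jensen's inequality, conditional on $H$, gives

$$
\frac{\rho_c}{z_c}=\langle\mathbf 1_He^{-F}\rangle\ge\Pr(H)\,e^{-\beta/\Pr(H)}\ge\chi e^{-\beta/\chi}.
$$

For (16), let $\pi_0$ be the probability that no polymer lies in $B(0,R)$. Condition on the polymers and on the colloids outside a given ball. The ball is then free of colloids with probability at least $e^{-z_cV}$, where $V$ is the volume within it that the polymers leave accessible.

For $B(0,R)$ we have $\langle V\rangle=v\pi_0$, so Jensen's inequality gives $\rho_p\ge z_pe^{-a\pi_0}$. For $B(0,\sigma)$ we have $z_cV\le\kappa$, so $\rho_c\ge z_c\pi_0e^{-\kappa}$. Eliminating $\pi_0$ gives (16). ∎

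Ref. [3] considers the point $q=5$, $\eta_c=0.00402$, $\eta_p=0.4$. There (15) gives $g_{cc}<2.12$ at all distances. At the reservoir packing fraction quoted for that point, the bare pair potential gives a contact value of about $3.5$.

Proposition 4 also translates Theorem 2 into the density plane.

**Corollary 4.** *Consider states with $Q\eta_c\to\alpha_0$ and $\eta_p\to\beta_0$ as $q\to\infty$, where $\beta_0e^{\alpha_0}<2.8$. For large $q$, each is the only Gibbs measure at its fugacities, and its colloid pair correlations decay exponentially.*

*Proof.* Equation (15) gives $\kappa=O(1/Q)$. Equation (16) then gives $\limsup b\le\beta_0e^{\alpha_0}<2.8$, so (5) holds for large $q$. ∎

The densities in (1) correspond to $\alpha_0=\beta_0=1$. They therefore lie strictly inside the one-phase region.

## 4. Conclusions

We have obtained the following results for the AO model in the protein limit.

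- Once the colloid fugacity is replaced by the hard-sphere pressure, $vp$ agrees with its WR counterpart to within $O(\ln q/q)$, uniformly over all fugacities.
- At high polymer fugacity, the change between polymer-rich and polymer-poor phases is confined to an exponentially narrow window around $P=z_p$. Triple points as in Corollary 2 obey the formula proposed in Ref. [3].
- The virial critical point (1) lies inside the one-phase region. Demixing requires $\eta_p^r>2.8$ for all large $q$.
- The remainder of the many-body series is repulsive after every even order and attractive after every odd order. In a colloid-rich phase, odd orders need about $\eta_cq^3$ terms. At fixed $a$ and $b$, the number they need does not grow with $q$.
- Even orders need $\phi q^3+O(q^2)$ terms. At fixed even order $n$, the model collapses to close packing at a reservoir packing fraction of order $q^{-3(n-1)}\ln q$.

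We have not determined the exact critical point, and the constant $2.8$ is not claimed to be optimal. Corollary 1 locates the density change but does not prove a strict discontinuity at finite $q$. Corollary 2 assumes three-phase coexistence and does not establish hard-sphere freezing.
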